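\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of the point-interaction approximation]{A short proof of the point-interaction approximation for clusters of contrasted bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bubbly media, Foldy--Lax approximation, Minnaert resonance, capacitance}

\begin{document}

\begin{abstract}
We consider time-harmonic acoustic scattering by $O(a^{-s})$ Lipschitz bubbles of size $a\ll1$ and relative density of order $a^{1+\gamma}$, $0\le\gamma\le1$. We give a short proof of the point-interaction approximation of Ammari, Challa, Choudhury and Sini, both away from and near the Minnaert resonance. Layer potentials and their expansions are replaced by four test functions for each bubble, and the resulting errors are at least as small as the original ones. The original statement needs two corrections: the shape constant of a non-spherical bubble must be its capacitance, and near the resonance a separation condition is needed on both sides. We prove the corrected theorem, and show by examples that the uncorrected one fails.
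\end{abstract}
\maketitle

\section{Introduction}

A gas bubble in a liquid scatters sound strongly even when it is much smaller than the wavelength. A cloud of bubbles is therefore commonly modelled by a system of interacting point sources. Our aim is to justify this model by an elementary argument.

Let $D_1,\dots,D_M\subset\R^3$ be the bubbles. The density $\rho$ and the bulk modulus $k$ equal positive constants $\rho_m,k_m$ in $D_m$, and $\rho_0,k_0$ in the background. At the frequency $\omega$, the wave numbers are $\kappa_m=\omega\sqrt{\rho_m/k_m}$ and $\kappa=\omega\sqrt{\rho_0/k_0}$. For the incident wave $u^I(x)=e^{i\kappa\theta\cdot x}$, $|\theta|=1$, the total field $u\in H^1_{loc}(\R^3)$ is the weak solution of the classical transmission problem
\begin{equation}\label{model}
\nabla\cdot(\rho^{-1}\nabla u)+\omega^2k^{-1}u=0\ \text{ in }\R^3,\qquad u-u^I\ \text{satisfies the Sommerfeld condition}.
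\end{equation}
We put $\Phi(x)=e^{i\kappa|x|}/(4\pi|x|)$ and $\Phi_0(x)=1/(4\pi|x|)$, and normalize the far field by
\[
u(x)-u^I(x)=\Phi(x)\,u^\infty(\hat x,\theta)+O(|x|^{-2}),\qquad \hat x=x/|x|,\quad |x|\to\infty .
\]

\begin{definition}\label{def}
The cluster depends on a small parameter $a$ and on exponents $s,t,\gamma\ge0$ as follows.
\begin{enumerate}[(i)]
\item $D_m=z_m+aB_m$, with $z_m$ in a fixed bounded set $\Omega$. The $B_m$ are connected Lipschitz domains of uniformly bounded Lipschitz character, and $B(0,\zeta)\subset B_m\subset B(0,\frac12)$ for a fixed $\zeta>0$.
\item $\operatorname{dist}(D_l,D_m)\ge d:=d_{\min}a^t$ for $l\ne m$, where $0<d_{\min}\le1$.
\item Every ball of radius $a^{s/3}$ contains at most $n_0$ of the centers $z_m$. In particular, $M=O(a^{-s})$.
\item $\rho_m/\rho_0=\eps:=C_\rho a^{1+\gamma}$, the ratios $\kappa_m/\kappa$ lie between two positive constants, and $0<\omega\le\omega_{\max}$.
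\end{enumerate}
The exponents and the fixed constants above, together with $\Omega,\rho_0,k_0$, are the \emph{a priori bounds}.
\end{definition}

This is the setting of \cite{ACCS}, where (iii) is imposed in Section 3.3. Let $\Cp_m$ be the capacitance of $D_m$, normalized to be $4\pi R$ for a ball of radius $R$. We define
\begin{equation}\label{coef}
\omega_m^2=\frac{k_m\Cp_m}{(\rho_0-\rho_m)|D_m|},\qquad
C_m^{-1}=\frac1{\Cp_m}-\frac{\eps}{(1-\eps)\kappa_m^2|D_m|}=\frac1{\Cp_m}\Big(1-\frac{\omega_m^2}{\omega^2}\Big).
\end{equation}
For $\gamma=1$ we assume, as in \cite{ACCS}, that the $\omega_m$ have a common value $\omega_M$, the Minnaert frequency. Finally, let
\[
c=\max_m|C_m|,\qquad \tau=\min_{l\ne m}\cos(\kappa|z_l-z_m|).
\]

\begin{theorem}\label{main}
Let $0\le t<\frac12$, $0\le s\le3t$, $0\le\gamma\le1$ and $s+\gamma\le2$. The following expansions hold for small $a$, uniformly in $\hat x$ and $\theta$.
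\begin{enumerate}
\item Let $\gamma<1$, or let $\gamma=1$ and $|1-\omega_M^2/\omega^2|\ge l_0>0$. Then
\begin{equation}\label{away}
u^\infty(\hat x,\theta)=\sum_{m=1}^Me^{-i\kappa\hat x\cdot z_m}Q_m+O(a^{3-\gamma-s}).
\end{equation}
\item Let $\gamma=1$ and $1-\omega_M^2/\omega^2=l_Ma^{h_1}$, with $0<h_1<1$ and $l_M\neq0$. Suppose that $t+h_1\le1$, with $|l_M|$ large enough in the case of equality. If $s+h_1\le1$, or if $l_M>0$ and $\tau>0$, then
\begin{equation}\label{near}
u^\infty(\hat x,\theta)=\sum_{m=1}^Me^{-i\kappa\hat x\cdot z_m}Q_m+O(a^{2-s-2h_1}).
\end{equation}
\end{enumerate}
Here $Q$ solves the algebraic system
\begin{equation}\label{FL}
(\B Q)_m:=C_m^{-1}Q_m+\sum_{l\ne m}\Phi(z_m-z_l)Q_l=-u^I(z_m),\qquad m=1,\dots,M.
\end{equation}
The matrix $\B$ is invertible in both cases. More generally, it is invertible when $c\le c_0d$ and
\[
\text{\rm(a)}\ \ c=O(a^s),\qquad\text{or}\qquad\text{\rm(b)}\ \ \text{all the $C_m$ are positive and $\tau>0$.}
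\]
The constant $c_0>0$ depends only on the a priori bounds and on the constant in {\rm(a)}. The constants in \eqref{away} and \eqref{near} depend only on the a priori bounds and on $l_0$, $l_M$, $h_1$.
\end{theorem}

\begin{remark}\label{compare}
Theorem \ref{main} is a corrected and sharpened form of \cite[Theorem 1.2]{ACCS}; we always refer to the arXiv version. The errors stated there are
\begin{equation}\label{old}
O(a^{2-s}+a^{3-\gamma-s-2t})\qquad\text{and}\qquad O(a^{2-s-2h_1}+a^{3-2t-2s-2h_1}),
\end{equation}
and they follow from \eqref{away} and \eqref{near}. We do not need $C_\rho$ to be large, nor the restriction $s+h_1<\min\{\frac32-t,2-h_1\}$. The hypothesis $\tau>0$ belongs to the only invertibility criterion of \cite{ACCS} that applies when $s+h_1>1$. In two respects the original statement is false as printed, and we have changed it.

\emph{The shape constant.} In \cite{ACCS}, the number $1/\Cp_m$ in \eqref{coef} is replaced by
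\begin{equation}\label{em}
e_m=\frac1{|\partial D_m|\,|D_m|}\int_{\partial D_m}\int_{D_m}\Phi_0(x-y)\,dy\,d\sigma(x),
\end{equation}
which is $-\hat A_m/(8\pi|D_m|)$ in the notation used there. For balls the two numbers coincide. For general shapes and $\gamma<1$, using $e_m$ adds an error $O(a^{3-2\gamma-s})$, which is within \eqref{old} if $\gamma\le\max\{\frac12,2t\}$. For every $\gamma>\frac12$, the expansion with $e_m$ fails for a single flat cylinder. See Section \ref{shape}.

\emph{The separation condition.} In \cite{ACCS}, the inequality $t+h_1\le1$ is required only for $l_M>0$, and the smallness of $c/d$ appears in the invertibility lemma but not in the theorem. If either requirement is dropped, $\B$ can be singular, even for balls. See Section \ref{singular}.
\end{remark}

Systems such as \eqref{FL} go back to Foldy \cite{F}; see \cite{CMPT} for bubbly liquids. The capacitance formula for the Minnaert frequency of a bubble of general shape was proved in \cite{AFGLZ}. For large clusters, the approximation was justified near the resonance in \cite{AZ}, the range of contrasts and frequencies considered here was introduced in \cite{ACCS}, and random clusters were studied in \cite{FA}. These works rely on layer potentials. The recent papers \cite{AL,K} reduce the problem for a fixed cluster to one unknown per resonator, by expanding Dirichlet-to-Neumann maps. In \cite{AL}, lattices of such clusters are then treated through a residual estimate and the stability of the point system.

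We use the same division into residual and stability, and the same separation of the constant part of the field in each bubble. Our starting point is the Lippmann--Schwinger equation, which appears for bubbles in \cite{DGS,AGS}. There it is converted into a system involving the Neumann--Poincar\'e operator. The simplification here comes from keeping it in weak form and measuring each source by its electrostatic energy. No boundary operator has to be inverted or expanded, no dipole moment has to be computed, and the case $\kappa_m\ne\kappa$ needs no extra work. In the stability proof, the device of spreading point charges over balls is due to Maz'ya and Movchan \cite{MM} and was adapted to the Helmholtz equation in \cite{CS}. We combine it with the usual compactness argument of limiting absorption.

Section \ref{brief} explains the idea. Section \ref{proof} derives the theorem from three auxiliary results. These are proved in Section \ref{aux}, which also contains the two examples.

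\section{Outline of the proof}\label{brief}

Each bubble acts on the background as a source $F_m$ of total charge $q_m$. In $D_m$ we write $u=U_m+w_m$, where $U_m$ is the Newtonian potential of $F_m$. The field $u$ is almost constant in $D_m$ because the contrast is high, and $w_m$ is almost constant because $D_m$ is small. Hence $U_m$ is almost constant. A potential of charge $q_m$ which is constant on $D_m$ equals $q_m/\Cp_m$ there. On the other hand, the mean of $u$ is an explicit multiple of $q_m$. Averaging $u=U_m+w_m$ over $D_m$ therefore gives the $m$-th equation of \eqref{FL}, up to a residual.

The residual is controlled by the energies of the sources, and these are controlled by the charges. The estimate closes in $\ell^2$ once we know that $\|\B^{-1}\|=O(c)$. When $c(d^{-1}+a^{-s})$ is small, this follows from a Neumann series. One compactness argument covers all the other cases.

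\section{Proof of Theorem \ref{main}}\label{proof}

We write $A\lesssim B$ for $A=O(B)$, and $A\simeq B$ if also $B\lesssim A$. For vectors and matrices, $\|\cdot\|$ is the Euclidean norm and its operator norm. We often use that the norm of a symmetric matrix is at most its largest absolute row sum.

Definition \ref{def} gives $\eps\lesssim a$, $\Cp_m\simeq a$, $|D_m|\simeq a^3$ and $\omega_m^2\simeq a^{\gamma-1}$. Hence, for every $m$,
\begin{equation}\label{size}
|C_m|\simeq c\simeq\omega^2a^{2-\gamma}\ \text{ in case (1)},\qquad |C_m|\simeq c\simeq a^{1-h_1}/|l_M|\ \text{ in case (2)}.
\end{equation}

\subsection{Representation of the field}
For $\phi\in H^1(D_m)$, set
\begin{equation}\label{source}
F_m(\phi)=\frac1\eps\int_{D_m}\big[(\kappa_m^2-\eps\kappa^2)\,u\phi-(1-\eps)\nabla u\cdot\nabla\phi\big]\,dx .
\end{equation}
We regard $F_m$ as a distribution supported in $\overline{D_m}$. The weak form of \eqref{model} says that $-(\Delta+\kappa^2)u=\sum_mF_m$. Therefore
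\begin{equation}\label{LS}
u=u^I+\sum_m\Phi*F_m,\qquad u^\infty(\hat x,\theta)=\sum_mF_m\big(y\mapsto e^{-i\kappa\hat x\cdot y}\big).
\end{equation}
We introduce the charge, the potential and the scaled energy norm of $F_m$,
\[
q_m=F_m(1),\qquad U_m=\Phi_0*F_m,\qquad N_m=a^{1/2}\|\nabla U_m\|_{L^2(\R^3)},
\]
and the mean and the oscillation of a function on $D_m$,
\[
\av\phi_m=\frac1{|D_m|}\int_{D_m}\phi\,dx,\qquad[\phi]_m=a^{-1/2}\|\nabla\phi\|_{L^2(D_m)}.
\]
Note that $[\phi]_m\lesssim a\sup_{D_m}|\nabla\phi|$.

\subsection{Estimates on one bubble}

\begin{lemma}\label{local}
Let $b_m=\eps/\big((\kappa_m^2-\eps\kappa^2)|D_m|\big)$. For small $a$ and all $\phi\in H^1(D_m)$,
\begin{align}
F_m(\phi)&=q_m\av\phi_m+O(N_m[\phi]_m),& |q_m|&\lesssim N_m,\label{l1}\\
\av{U_m}_m&=q_m/\Cp_m+O([U_m]_m),& N_m&\lesssim|q_m|+a[U_m]_m,\label{l2}\\
\av u_m&=b_mq_m,& [u]_m&\lesssim N_m.\label{l3}
\end{align}
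\end{lemma}

\begin{lemma}\label{regular}
Let $w_m=u-U_m$ and $\Lambda_m=1+N_m+\sum_{l\ne m}N_l|z_l-z_m|^{-2}$. For small $a$,
\[
[w_m]_m\lesssim a\Lambda_m,\qquad \av{w_m}_m=u^I(z_m)+\sum_{l\ne m}\Phi(z_m-z_l)q_l+O(N_m+a\Lambda_m).
\]
\end{lemma}

The proofs are in Sections \ref{pf-local} and \ref{pf-regular}.

\subsection{Counting the bubbles}
We need only one sum:
\begin{equation}\label{count}
\Sigma:=\max_m\sum_{l\ne m}|z_l-z_m|^{-2}\lesssim a^{-2t}+a^{-s}.
\end{equation}
Indeed, let $r=a^{s/3}$. At most $n_0$ centers lie in $B(z_m,r)$, and each contributes at most $d^{-2}$. Any other center contributes $O\big(r^{-3}\int_{B(z_l,r)}|x-z_m|^{-2}dx\big)$. The balls $B(z_l,r)$ lie in a fixed bounded set and overlap at most $n_0$ times, which gives \eqref{count}. By \eqref{size} and the conditions on the exponents,
\begin{equation}\label{count2}
a^2\Sigma\to0,\qquad c\Sigma\lesssim\omega^2\ \text{ in case (1)},\qquad a\Sigma\lesssim1\ \text{ in case (2)}.
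\end{equation}

\subsection{Invertibility of the algebraic system}

\begin{proposition}\label{stable}
Fix a bounded set $\Omega$, an integer $n$ and $0<\kappa_-\le\kappa_+$. There are $c_0,K>0$ with the following property. Let $\kappa\in[\kappa_-,\kappa_+]$ and $0<d\le1$. Let $z_m\in\Omega$ be points at mutual distances at least $d$, and let $C_m$ be nonzero real numbers with $c=\max|C_m|\le c_0d$. Suppose that
\begin{enumerate}[\rm(a)]
\item every ball of radius $c^{1/3}$ contains at most $n$ of the points, or
\item all the $C_m$ are positive and $\tau>0$.
\end{enumerate}
Then the matrix $\B$ of \eqref{FL} is invertible and $\|\B^{-1}\|\le Kc$.
\end{proposition}

The proof is in Section \ref{pf-stable}. We deduce that, in all the situations of Theorem \ref{main},
\begin{equation}\label{inv}
\|\B^{-1}\|\lesssim c .
\end{equation}
If $\omega\le\frac12\min_m\omega_m$, we are in case (1) with $l_0=3$. The off-diagonal part of $\B$ has norm $O(\Sigma)$, and $c\Sigma\lesssim\omega^2$. So a Neumann series gives \eqref{inv} for $\omega$ below a fixed $\omega_->0$. For $\omega\ge\omega_-$ we use Proposition \ref{stable}, whose condition (a) follows from $c=O(a^s)$ and Definition \ref{def}(iii). This proves the general invertibility statement. By \eqref{size}, its hypotheses hold in cases (1) and (2).

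\subsection{The approximate system for the charges}
Since $U_m=u-w_m$, Lemmas \ref{local} and \ref{regular} give $[U_m]_m\lesssim N_m+a\Lambda_m$. We insert this in the second part of \eqref{l2} and absorb the term $aN_m$:
\begin{equation}\label{N}
N_m\lesssim|q_m|+a^2\Lambda_m .
\end{equation}
Next, we average $u=U_m+w_m$ over $D_m$:
\[
b_mq_m=\frac{q_m}{\Cp_m}+u^I(z_m)+\sum_{l\ne m}\Phi(z_m-z_l)q_l+O(N_m+a\Lambda_m).
\]
By \eqref{coef}, $b_m=(1+O(\eps))(\Cp_m^{-1}-C_m^{-1})$. Thus $\Cp_m^{-1}-b_m=C_m^{-1}+O(1+a/c)$, and
\begin{equation}\label{residual}
(\B q)_m=-u^I(z_m)+O\big((1+a/c)N_m+a\Lambda_m\big).
\end{equation}

\subsection{The far-field estimates}\label{final}
By definition, $\|\Lambda\|\lesssim\sqrt M+(1+\Sigma)\|N\|$. As $a^2\Sigma\to0$, \eqref{N} yields
\[
\|N\|\lesssim\|q\|+a^2\sqrt M .
\]
Put $\eta=a+c+ac\Sigma$. By \eqref{size} and \eqref{count2}, $\eta\lesssim a$ in case (1) and $\eta\lesssim a^{1-h_1}$ in case (2). From \eqref{FL}, \eqref{inv} and \eqref{residual} we obtain
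\[
\|Q\|\lesssim c\sqrt M,\qquad\|q-Q\|\lesssim\eta\|N\|+ac\sqrt M .
\]
Since $\eta\to0$, the last three inequalities give
\[
\|N\|\lesssim(c+a^2)\sqrt M,\qquad\|q-Q\|\lesssim\eta(c+a^2)\sqrt M .
\]
By \eqref{LS} and \eqref{l1}, $u^\infty=\sum_m\big(e^{-i\kappa\hat x\cdot z_m}q_m+O(aN_m)\big)$. Hence
\begin{equation}\label{error}
\Big|u^\infty(\hat x,\theta)-\sum_me^{-i\kappa\hat x\cdot z_m}Q_m\Big|\lesssim\sqrt M\,\big(\|q-Q\|+a\|N\|\big)\lesssim M(c+a^2)\,\eta .
\end{equation}
The right-hand side is $O(a^{3-\gamma-s})$ in case (1) and $O(a^{2-s-2h_1})$ in case (2). This proves Theorem \ref{main}. \qed

\begin{remark}
Suppose that Definition \ref{def}(iii) is weakened to $M=O(a^{-s})$, so as to allow bubbles concentrated on surfaces or curves. The $j$-th nearest neighbor of a center is at distance $\gtrsim j^{1/3}d$ from it, so $\Sigma\lesssim M^{1/3}d^{-2}$. In the range of exponents of \cite{ACCS} we still have $a^2\Sigma\to0$ and $\eta\to0$. Thus \eqref{error} gives the errors \eqref{old} whenever \eqref{inv} holds. It does hold under (b) with $c\le c_0d$, and also when $c\max_m\sum_{l\ne m}|z_l-z_m|^{-1}\le2\pi$.
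\end{remark}

\section{Proofs of the auxiliary results}\label{aux}

\subsection{Proof of Lemma \ref{local}}\label{pf-local}
We drop the index $m$, except in $\kappa_m$. Let $\mathcal H$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla\cdot\|_{L^2(\R^3)}$. Then $U\in\mathcal H$ and
\[
F(g)=\int_{\R^3}\nabla U\cdot\nabla g\,dx,\qquad g\in\mathcal H .
\]
We use the Poincar\'e inequality and the extension theorem for Lipschitz domains, whose constants are uniform under Definition \ref{def}(i); see \cite{BC} and \cite[Chapter VI]{S}. After scaling, they say that $\|\phi-\av\phi\|_{L^2(D)}\lesssim a\|\nabla\phi\|_{L^2(D)}$, and that $\phi-\av\phi$ has an extension $g_\phi\in\mathcal H$ with $\|\nabla g_\phi\|_{L^2(\R^3)}\lesssim a^{1/2}[\phi]$.

Let $\psi\in\mathcal H$ be the capacitary potential, that is, the function of least norm which equals $1$ on $D$. It is real, it satisfies $\|\nabla\psi\|_{L^2(\R^3)}^2=\Cp\simeq a$, and it is orthogonal to every element of $\mathcal H$ vanishing on $D$.

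We have $q=F(\psi)$ and $F(\phi)-q\av\phi=F(g_\phi)$. So \eqref{l1} follows from the Cauchy--Schwarz inequality.

The function $U-\av U\psi-g_U$ vanishes on $D$, so it is orthogonal to $\psi$. Consequently
\[
q=\int\nabla U\cdot\nabla\psi=\av U\Cp+\int\nabla g_U\cdot\nabla\psi=\av U\Cp+O(a[U]),
\]
which is the first part of \eqref{l2}. Testing with $\overline U$ and using \eqref{l1}, we then get
\[
N^2=aF(\overline U)=a|q|^2/\Cp+O(aN[U])\lesssim N\big(|q|+a[U]\big),
\]
which is the second part.

Testing \eqref{source} with $1$ gives $\av u=bq$. Testing it with $\phi=\overline{u-\av u}$ gives, by the Poincar\'e inequality and for small $a$,
\[
-\eps F(\phi)=(1-\eps)\|\nabla u\|_{L^2(D)}^2-(\kappa_m^2-\eps\kappa^2)\|u-\av u\|_{L^2(D)}^2\ge\tfrac12a[u]^2 .
\]
As $|F(\phi)|\lesssim N[u]$ by \eqref{l1}, we conclude that $[u]\lesssim(\eps/a)N\lesssim N$. \qed

\subsection{Proof of Lemma \ref{regular}}\label{pf-regular}
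Put $G=\Phi-\Phi_0$. By \eqref{LS},
\[
w_m=u^I+G*F_m+\sum_{l\ne m}\Phi*F_l .
\]
We estimate each term and its gradient at $x\in D_m$. First, $u^I(x)=u^I(z_m)+O(a)$ and $|\nabla u^I|\lesssim1$.

Next, $|G(y)|+|\nabla G(y)|+|y|\,|\nabla^2G(y)|\lesssim1$ for $0<|y|\le1$, and $\int_{D_m}|x-y|^{-2}dy\lesssim a$. So $G(x-\cdot)$ and its first derivatives belong to $H^1(D_m)$, with mean and oscillation $O(1)$. By \eqref{l1},
\[
|G*F_m(x)|+|\nabla G*F_m(x)|\lesssim N_m .
\]

Finally, let $l\ne m$ and $R=|z_l-z_m|$, so that $2a\le R\lesssim1$. On the ball $B(z_m-z_l,a)$ we have $|\nabla\Phi|+a|\nabla^2\Phi|\lesssim R^{-2}$. Applying \eqref{l1} on $D_l$ to $\Phi(x-\cdot)$ and to its first derivatives, we find
\[
\Phi*F_l(x)=\Phi(z_m-z_l)q_l+O(aN_lR^{-2}),\qquad|\nabla\Phi*F_l(x)|\lesssim N_lR^{-2}.
\]
Adding these estimates proves the lemma. \qed

\subsection{Proof of Proposition \ref{stable}}\label{pf-stable}
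We use two classical facts \cite[Chapters 2 and 8]{CK}. By Rellich's lemma, a radiating solution $v$ of the Helmholtz equation outside a ball $\mathcal O$, with positive wave number, vanishes there if $\operatorname{Im}\int_{\partial\mathcal O}v\,\partial_\nu\bar v=0$. By unique continuation, a compactly supported $v\in H^2(\R^3)$ with $|\Delta v|\lesssim|v|$ is zero.

Suppose that the proposition is false. Then there is a sequence of configurations, all of type (a) or all of type (b), and of vectors $Q\ne0$, such that
\[
c/d\to0,\qquad\kappa\to\kappa_*>0,\qquad\|\B Q\|=o(\|Q\|/c).
\]
We omit the index of the sequence and pass to subsequences freely.

\emph{Spreading the charges.} Let $r=c^{1/3}$ in case (a) and $r=\sqrt{cd}$ in case (b). In both cases $r\to0$, $c/r\to0$, and only $O(1)$ centers lie within distance $2r$ of any point. Let $\chi_m$ be the uniform probability density on $B(z_m,r)$, and put
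\[
F=\sum_mQ_m\chi_m,\qquad v=\Phi*F,\qquad v_m=\int v\chi_m .
\]
By the mean value property for the Helmholtz equation,
\[
\int\chi_m\,(\Phi*\chi_l)=\lambda\,\Phi(z_m-z_l)\qquad\text{if }|z_m-z_l|>2r,
\]
where $\lambda$ is real, depends only on $\kappa r$, and tends to $1$. For each $m$ there remain $O(1)$ indices $l$. For these the integral is $O(1/r)$, and $\Phi(z_m-z_l)=O(1/d)$ if $l\ne m$. Both bounds are $o(1/c)$. Therefore
\begin{equation}\label{f}
f_m:=\lambda C_m^{-1}Q_m+v_m\qquad\text{satisfies}\qquad\|f\|=o(\|Q\|/c).
\end{equation}

\emph{Passing to the limit.} Fix an open ball $\mathcal O\supset\overline\Omega$, and normalize $Q$ by
\begin{equation}\label{norm}
\|Q\|^2/c+\|v\|_{H^1(\mathcal O)}^2=1 .
\end{equation}
Then $c\|f\|^2\to0$. The sources $F=-(\Delta+\kappa^2)v$ are supported in a fixed compact subset of $\mathcal O$ and bounded in $H^{-1}$, so they converge weakly to some $F_*$. Hence $v$ converges to the radiating solution $v_*$ of $-(\Delta+\kappa_*^2)v_*=F_*$. The convergence is weak in $H^1(\mathcal O)$, strong in $L^2(\mathcal O)$, and $C^1$ near $\partial\mathcal O$. We multiply \eqref{f} by $\overline{Q_m}$, sum, and apply Green's formula to $\sum_mv_m\overline{Q_m}=\int v\overline F$:
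\begin{equation}\label{energy}
\lambda\sum_m\frac{|Q_m|^2}{C_m}+\int_{\mathcal O}\big(|\nabla v|^2-\kappa^2|v|^2\big)-\int_{\partial\mathcal O}v\,\partial_\nu\bar v=o(1).
\end{equation}
The imaginary part and Rellich's lemma show that $v_*=0$ outside $\mathcal O$. In particular, the boundary term tends to $0$.

\emph{Case} (a). By \eqref{f}, $|Q_m|\lesssim c(|f_m|+|v_m|)$. Since $c=r^3$, it follows that
\[
|F(x)|\lesssim\sum_m|f_m|\,1_{B(z_m,r)}(x)+\frac1{|B(x,2r)|}\int_{B(x,2r)\cap\mathcal O}|v| .
\]
In $L^2(\mathcal O)$, the first term tends to $0$ and the second to $|v_*|$. Thus $|F_*|\lesssim|v_*|$, and $v_*=0$ by unique continuation. The same inequality now shows that $F\to0$ in $L^2$, so $v\to0$ in $H^1(\mathcal O)$. Moreover,
\[
\|Q\|^2/c\lesssim c\|f\|^2+c\sum_m|v_m|^2\lesssim c\|f\|^2+\|v\|^2_{L^2(\mathcal O)}\to0 .
\]
This contradicts \eqref{norm}.

\emph{Case} (b). Since $0<C_m\le c$, the real part of \eqref{energy} gives
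\begin{equation}\label{pos}
\lambda\|Q\|^2/c+\|\nabla v\|_{L^2(\mathcal O)}^2\le\kappa_*^2\|v_*\|_{L^2}^2+o(1).
\end{equation}
As $\tau>0$, no distance $|z_l-z_m|$ lies in $[\frac\pi{2\kappa},\frac{3\pi}{2\kappa}]$. Choose a maximal family of centers at mutual distances greater than $\frac{3\pi}{2\kappa}$. It has $O(1)$ members, which we may assume to converge, and every center is within $\frac\pi{2\kappa}$ of one of them. So $F_*$ is supported in finitely many disjoint closed balls of radius $\frac\pi{2\kappa_*}$. Their complement is connected, and $v_*$ vanishes there by analyticity. The first Dirichlet eigenvalue of each ball is $4\kappa_*^2$. With \eqref{pos}, this gives
\[
4\kappa_*^2\|v_*\|_{L^2}^2\le\|\nabla v_*\|_{L^2}^2\le\kappa_*^2\|v_*\|_{L^2}^2 .
\]
Hence $v_*=0$, and \eqref{pos} contradicts \eqref{norm}. \qed

\medskip
The proof of Theorem \ref{main} is now complete. The last two subsections only justify Remark \ref{compare}.

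\subsection{The shape constant}\label{shape}
Let $\hat C_m^{-1}=C_m^{-1}+e_m-\Cp_m^{-1}$ be the coefficient of \cite{ACCS}, and let $\hat\B$ and $\hat Q$ be the corresponding matrix and solution. For a ball, $e_m=\Cp_m^{-1}$ by Newton's theorem. In general, $\|\hat\B-\B\|\lesssim1/a$. If $\gamma<1$, then $c/a\to0$, so \eqref{inv} shows that $\hat\B$ is invertible and
\[
\sum_m|\hat Q_m-Q_m|\lesssim Mc^2/a\lesssim a^{3-2\gamma-s}.
\]

Now consider the cylinder $\{x_1^2+x_2^2<1,\ |x_3|<\delta\}$. Its capacitance is at least that of the unit disc, which is $8$. As $\delta\to0$, its normalized surface and volume measures both converge weakly to the uniform probability measure on the disc. The $\Phi_0$-energy of this measure is $4/(3\pi^2)>1/8$. By lower semicontinuity of $\Phi_0$, the number \eqref{em} exceeds $1/\Cp$ for a small fixed $\delta$.

For a single bubble of this shape ($s=t=0$), we thus have $e_1-\Cp_1^{-1}\simeq1/a$. Fix a frequency, away from the zeros of $C_1^{-1}$ and $\hat C_1^{-1}$ if $\gamma=1$. Then
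\[
|\hat Q_1-Q_1|=|C_1\hat C_1|\,(e_1-\Cp_1^{-1})\simeq a^{3-2\gamma}.
\]
For $\gamma>\frac12$, \eqref{away} shows that this is the exact order of the error made with $\hat Q_1$. It is not $O(a^2)$, as \eqref{old} would require.

\subsection{The separation condition}\label{singular}
Let $\gamma=1$ and $s=0$. Fix $\omega$, $C_\rho$, $h_1\in(\frac12,1)$ and $l_M\ne0$, and let $\sigma$ be the sign of $l_M$. Take two balls of radius $a/32$ centered at $(0,0,\pm\ell/2)$ and two of radius $a/2$ centered at $(r,0,\pm\ell/2)$. Choose the $k_m$ so that $1-\omega_m^2/\omega^2=l_Ma^{h_1}$. With $X=2|l_M|a^{h_1-1}/\pi$, we have $C_m^{-1}=4\sigma X$ for the small balls and $C_m^{-1}=\sigma X/4$ for the large ones.

Regard $\Phi$ as a function of the distance. The matrix $\B$ has a null vector of parity $\sigma$ under $x_3\mapsto-x_3$ if and only if
\[
\big(4X+\Phi(\ell)\big)\big(X/4+\Phi(\ell)\big)=\big(\Phi(r)+\sigma\Phi(\sqrt{\ell^2+r^2})\big)^2 .
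\]
Substitute $1/(4\pi r)=X+y$ and divide by $2X$. The equation becomes
\[
\Big(\frac{17}8-\sigma\Big)\Phi(\ell)-y-\frac{i\kappa}{4\pi}+O(1/X)=0,
\]
with a continuous remainder, locally uniformly in $(y,\ell)\in\R\times(0,\infty)$. Without the remainder, the imaginary part says that $\sin(\kappa\ell)/(\kappa\ell)$ equals $8/9$ if $\sigma=1$, and $8/25$ if $\sigma=-1$. This has a simple root $\kappa\ell\in(0,\pi)$, and the real part then determines $y$. The resulting zero is nondegenerate. By the Brouwer degree, the full equation has a nearby solution for every small $a$.

Thus $\B$ is singular for a cluster whose minimum distance is of order $a^{1-h_1}$. If $\sigma=1$, then $\tau>0$, because $8/9>2/\pi$ forces $\kappa\ell<\pi/2$. So for either sign of $l_M$, a condition on the constants is necessary when $t+h_1=1$.

If $\sigma=-1$, the null vector is odd, and the field it generates vanishes on the plane $x_3=0$. Extended by zero, it remains a null vector after we add two more balls centered on that plane at mutual distance $a^t$. Hence $\B$ can be singular for every $t\in(1-h_1,\frac12)$.

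\end{document}
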